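\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[totalwidth=17cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{q}[prop]{Question}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Euclidean critical points and local maxima of the volume on closed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Schlenker showed that a critical point of the generalized volume, on the
angle structures of a closed triangulated 3-manifold, defines a geometric structure
unless all simplices are of Euclidean type. They expected this exception to be rare.
We prove that it occurs on every closed 3-manifold, already for a triangulation with
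one vertex. This also solves Luo's problem on the existence of one-vertex
triangulations with an angle structure.

We then determine which surfaces are associated to the exceptional critical points,
and which critical points are local extrema. Every closed 3-manifold has a
triangulation on which the volume has a local maximum, while the critical points of
spherical or hyperbolic type are always saddle points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Casson-Rivin program for closed manifolds}

Casson and Rivin proposed to find the hyperbolic metric of a cusped 3-manifold by
maximizing a volume function over a polytope of dihedral angles. Luo \cite{luo} set up
a version of this program for closed manifolds, and Luo and Schlenker \cite{ls} gave a
geometric meaning to its critical points, apart from one degenerate family. Our aim is
to find out where this family occurs, and which critical points can be found by
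maximization.

\subsection{Angle structures and their critical points}

Throughout the paper $M$ is a closed connected 3-manifold, not necessarily orientable.
As in \cite{luo,ls}, a triangulation is made of tetrahedra with affine face
identifications, and it need not be simplicial. A {\it wedge} is an edge of one of the
tetrahedra, before the identifications.

\begin{defi}
An {\it angle system} on a tetrahedron $s$ gives each edge an angle in $(0,\pi)$, in
such a way that the three angles at any vertex are those of a spherical triangle. An
{\it angle structure} on a triangulation $T$ of $M$ consists of an angle system on each
simplex, with total angle $2\pi$ around every edge of $T$. The corresponding open
convex polytopes are denoted by $AS(s)$ and $AS(T)$.
\end{defi}

An angle system either belongs to a spherical simplex, or is obtained from a hyperbolic
or Euclidean simplex by ``flipping'' zero, one or two vertices. It is accordingly of
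spherical, hyperbolic or Euclidean {\it type}. Integrating the Schl\"afli formula gives
a $C^1$ function $V:AS(T)\to\R$, the generalized volume. These notions are recalled in
section 2.

At a critical point $\theta$ of $V$ all simplices have the same type. By the main
theorem of \cite{ls}, a critical point of spherical type defines a spherical metric, and
one of hyperbolic type defines an HS-structure, that is, a structure modeled on
hyperbolic space extended by de Sitter space. For the Euclidean type one only gets a
normal surface $\Sigma(\theta)$, with one triangle in each singly flipped simplex and one
quadrilateral in each doubly flipped simplex. Its components are spheres and projective
planes.

\subsection{The main result}

\begin{thm} \label{tm:main}
Let $M$ be any closed connected 3-manifold.
\begin{enumerate}
\item For every $v\geq 1$, $M$ has a triangulation with exactly $v$ vertices carrying a
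critical point of $V$ whose simplices are all Euclidean (none is flipped).
\item A closed PL surface $\Sigma\subset M$ is isotopic to $\Sigma(\theta)$, for a
critical point $\theta$ of Euclidean type on some triangulation, if and only if each
component of $\Sigma$ is a sphere or a projective plane. Then
$V(\theta)=\pi^2\chi(\Sigma)$, and the triangulation has more than $2\chi(\Sigma)$
vertices.
\item On any triangulation of $M$, a critical point is a local maximum of $V$ if and
only if all its simplices are singly flipped Euclidean. This requires at least five
vertices. It is a local minimum if and only if its simplices are all Euclidean or all
doubly flipped Euclidean. At a critical point of spherical or hyperbolic type, the
Hessian of $V$ is indefinite.
\item Every triangulation of $M$ which carries an angle structure has a subdivision on
which $V$ has a local maximum.
\end{enumerate}
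\end{thm}

Local extrema are not required to be strict.

\subsection{Relation with earlier work}

Luo and Schlenker expected the Euclidean case to be very special. They asked
\cite[\S 7]{ls} whether it has topological consequences, and in particular whether a
critical point with only Euclidean simplices forces $M$ to be flat, or a connected sum of
Seifert fibered spaces. By (1) it imposes no condition at all on $M$. Point (2) is the
converse of the Euclidean case of their theorem. The ``only if'' part is theirs, as is
the formula for $V(\theta)$ up to a factor $2$ (see \S\ref{ssc:normal}).

Kitaev and Luo proved that every closed 3-manifold has a triangulation with
$AS(T)\neq\emptyset$ \cite[Theorem 1.3]{luo}. Luo asked whether one vertex is enough when
$M$ is irreducible, non-Haken and not Seifert fibered \cite[Problem 1.2]{luo}. By (1)
the answer is yes, with no hypothesis on $M$.

Finally, \cite[Theorem 1.1]{luo} deduces from a local maximum of $V$ either a metric of
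constant curvature or a normal surface of positive Euler characteristic. By (3) a local
maximum is never of spherical or hyperbolic type, and its normal surface is a union of
vertex links. By (4) local maxima exist on all manifolds nevertheless. That a point with
only Euclidean simplices is a local minimum was noticed in \cite[\S 7.6]{luo}.

\section{Angled simplices}

\subsection{Flips and volume}

Let $s$ have vertices $1,2,3,4$, and let $\{i,j,k,l\}=\{1,2,3,4\}$. For $\alpha\in AS(s)$
the link of the vertex $i$ has area
$A_i(\alpha)=\alpha_{ij}+\alpha_{ik}+\alpha_{il}-\pi$. The {\it flip} $R_i$ is the affine
involution of $AS(s)$ which keeps the angles at the three edges through $i$, and replaces
the other three by their supplements. We use the following facts from
\cite[\S\S 4--6]{luo}; see also \cite[\S\S 4--5]{ls}.

\begin{prop} \label{pr:known}
\begin{enumerate}
\item Each $\alpha\in AS(s)$ is spherical, or is obtained from a hyperbolic or Euclidean
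simplex by flips at zero, one or two vertices.
\item There are continuous functions $\ell_{ij}:AS(s)\to\R$ with
$2dV=\sum\ell_{ij}d\alpha_{ij}$. On spherical, hyperbolic and Euclidean simplices,
$\ell_{ij}$ is respectively the edge length, minus the edge length, and $0$. The flip
$R_i$ changes $\ell_{ij}$ to $\pi-\ell_{ij}$ and preserves $\ell_{jk}$.
\item $V$ is the usual volume on spherical and hyperbolic simplices, it vanishes on
Euclidean simplices, and $V(\alpha)+V(R_i\alpha)=\frac{\pi}{2}A_i(\alpha)$.
\item In a Euclidean simplex, the angles at two pairs of opposite edges have sum less
than $2\pi$.
\end{enumerate}
\end{prop}

The volume of an angle structure is the sum of the volumes of its simplices.

\subsection{Euclidean simplices}

The Gram matrix $G(\alpha)$ has entries $G_{ii}=1$ and $G_{ij}=-\cos\alpha_{kl}$. Let
$D=\det G$.

\begin{lemma} \label{lm:gram}
Let $\alpha$ be Euclidean, with edge lengths $L_{ij}$ (defined up to scale). Near
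$\alpha$ we have $V\geq0$, with equality exactly where $D=0$. At $\alpha$, the form $dD$
is a positive multiple of $\sum L_{ij}d\alpha_{ij}$.
\end{lemma}

\begin{proof}
Near $\alpha$ the $\ell_{ij}$ are small, so every simplex is spherical, Euclidean or
hyperbolic. This gives the first statement. The matrix $G(\alpha)$ is positive
semi-definite, with kernel spanned by the vector $(a_i)$ of face areas. Its adjugate is
therefore a positive multiple of $(a_ia_j)$. Hence the derivatives
$\partial D/\partial\alpha_{kl}$ are proportional to the numbers $a_ia_j\sin\alpha_{kl}$,
and this number is $\frac32L_{kl}$ times the Euclidean volume.
\end{proof}

\subsection{The Hessian of the volume}

The next computation is elementary and is included for completeness.

\begin{lemma} \label{lm:hessian}
The numbers of positive and negative eigenvalues of the Hessian of $V$ on $AS(s)$ are
$(3,3)$ at a spherical simplex, $(4,2)$ at a hyperbolic or doubly flipped hyperbolic
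simplex, and $(2,4)$ at a singly flipped hyperbolic simplex.
\end{lemma}

\begin{proof}
By Proposition \ref{pr:known}(3), a flip reverses the signature. The spherical simplices
form a connected set on which both the angles and the edge lengths $L_{ij}$ are
coordinates, and so do the hyperbolic simplices. By the Schl\"afli formula the Hessian is
non-degenerate on these two sets, and one computation in each is enough. At the
right-angled spherical simplex $dL_{ij}=d\alpha_{kl}$, which gives $(3,3)$.

Consider a regular hyperbolic simplex, with $c=\cos\alpha_{ij}\in(1/3,1/2)$. Let $J$ be
the matrix with all entries $1$. Then $H=G^{-1}$ is a positive multiple of $I+\kappa J$,
where $\kappa=c/(1-3c)<-1$. The lengths are given by
$\cosh L_{ij}=|H_{ij}|/\sqrt{H_{ii}H_{jj}}$. For a variation $\dot\alpha$, put
$X_{ij}=\dot\alpha_{kl}$ and $X_{ii}=0$. Then $\dot H$ is a positive multiple of
$-(I+\kappa J)X(I+\kappa J)$. We consider three subspaces.
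\begin{itemize}
\item Suppose $X_{ij}=X_{kl}$ and the rows of $X$ have sum zero (dimension $2$). The
variation of $\log\cosh L_{ij}$ is a positive multiple of $-X_{ij}/\kappa$. So $\dot L$ is
a positive multiple of $\dot\alpha$.
\item Suppose $X_{ij}=x_i+x_j$ for $i\neq j$, with $\sum x_i=0$ (dimension $3$). The
matrix $(I+\kappa J)X(I+\kappa J)$ has entries $(1+2\kappa)X_{ij}$ off the diagonal and
$4\kappa x_i$ on it. The variation of $\log\cosh L_{ij}$ is a positive multiple of
$$ \left(-\frac{1+2\kappa}{\kappa}+\frac{2\kappa}{1+\kappa}\right)X_{ij}
=-\frac{1+3\kappa}{\kappa(1+\kappa)}X_{ij}~. $$
As $X_{ij}=-\dot\alpha_{ij}$, $\dot L$ is a negative multiple of $\dot\alpha$.
\item Along the regular simplices (dimension $1$), $\cosh L_{ij}=c/(1-2c)$. Again
$\dot L$ is a negative multiple of $\dot\alpha$.
\end{itemize}
The Hessian is $-\frac12\sum\dot L_{ij}\dot\alpha_{ij}$, so its signature is $(4,2)$.
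\end{proof}

\section{Critical points and local extrema}

Let $T$ be a triangulation of $M$ with $v$ vertices, $E$ edges and $N$ simplices, and
suppose $AS(T)\neq\emptyset$. Then $\dim AS(T)=6N-E$. Each edge carries at least three
wedges, so $E\leq 2N$. By Proposition \ref{pr:known}(2), a point of $AS(T)$ is critical if
and only if the value of $\ell$ on a wedge depends only on the underlying edge of $T$.

\subsection{The normal surface} \label{ssc:normal}

Let $\theta$ be a critical point of Euclidean or hyperbolic type. The normal surface
$\Sigma=\Sigma(\theta)$ separates, in each simplex, the flipped vertices from the others.
It crosses exactly the edges with $\ell\geq\pi$. Put $\epsilon_s=-1$ if the simplex $s$ is
singly flipped, and $\epsilon_s=1$ otherwise.

For any $\eta\in AS(T)$, let $\eta'_s$ be the angle system of $s$, flipped at the same
vertices as for $\theta$. Thus $\theta'_s$ is Euclidean or hyperbolic. Let $a_s(\eta)$ be
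the sum of the angles at the edges of $s$ crossed by $\Sigma$, minus $\pi$ for a triangle
and minus $2\pi$ for a quadrilateral; put $a_s=0$ if $\Sigma$ misses $s$. Applying
Proposition \ref{pr:known}(3) once or twice gives
$V(\eta_s)=\frac\pi2a_s(\eta)+\epsilon_sV(\eta'_s)$. The combinatorial Gauss-Bonnet
formula gives $\sum_s a_s(\eta)=2\pi\chi(\Sigma)$. Therefore
\begin{equation} \label{eq:volume}
V(\eta)=\pi^2\chi(\Sigma)+\sum_s\epsilon_sV(\eta'_s)\qquad\mbox{for all }\eta\in AS(T)~.
\end{equation}

\begin{lemma} \label{lm:necessary}
If $\theta$ is of Euclidean type, then every component of $\Sigma$ has positive Euler
characteristic, $V(\theta)=\pi^2\chi(\Sigma)$, and $v>2\chi(\Sigma)$.
\end{lemma}

\begin{proof}
As in \cite{luo,ls}, the first point follows from the Gauss-Bonnet formula on each
component, because $a_s(\theta)>0$ for all normal disks (for quadrilaterals, by
Proposition \ref{pr:known}(4)). The second follows from (\ref{eq:volume}).

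For the third we may assume $\Sigma\neq\emptyset$. Write $\alpha=\theta_s$ and
$\alpha'=\theta'_s$. If $s$ is flipped at $1$, then $A_1=a_s$ and
$$ A_2-a_s=2\pi-(\alpha'_{13}+\alpha'_{14}+\alpha'_{23}+\alpha'_{24})>0~. $$
If $s$ is flipped at $1$ and $2$, then
$A_1-a_s=\pi+\alpha_{12}-\alpha_{23}-\alpha_{24}>0$, since the link of $2$ is a spherical
triangle. By symmetry $\sum_iA_i>4a_s$ in both cases. The areas in the link of a vertex of
$T$ add up to $4\pi$, so $4\pi v>8\pi\chi(\Sigma)$.
\end{proof}

The value found in \cite{ls} is twice this one, because the factor $1/2$ of the
Schl\"afli formula is omitted there in the volume of flipped Euclidean simplices.

\subsection{Critical points of Euclidean type}

\begin{lemma} \label{lm:one}
Let $\theta$ be a critical point of Euclidean type, and let $s_0$ be a simplex. There are
points $\eta\in AS(T)$ arbitrarily close to $\theta$ such that $\eta'_s$ is Euclidean for
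all $s\neq s_0$, but not for $s=s_0$.
\end{lemma}

\begin{proof}
Put $D_s(\eta)=D(\eta'_s)$, and consider a point where all the $\eta'_s$ are Euclidean.
Suppose that $\sum c_sdD_s=0$ on the tangent space of $AS(T)$ at this point. By Lemma
\ref{lm:gram}, for a suitable scale on each simplex, the coefficient of a wedge $w$ of $s$
in this form is $\pm c_sL_w$. It must depend only on the edge underlying $w$. Since $M$ is
connected, either all the $c_s$ vanish or none does. In the second case the numbers
$|c_s|L_w$ define lengths on the edges of $T$ which induce all the shapes $\eta'_s$.

In particular the $dD_s$, $s\neq s_0$, are independent at $\theta$. So
$Z=\{D_s=0\mbox{ for all }s\neq s_0\}$ is, near $\theta$, a manifold of dimension
$5N-E+1$. Suppose that $D_{s_0}$ vanishes on a neighborhood of $\theta$ in $Z$. Then there
is a non-trivial relation at each point of this neighborhood. So the neighborhood lies in
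the image of a smooth map defined on an open subset of $\R^E$, the map which computes
angles from edge lengths. This is impossible, because $5N-E+1>E$.
\end{proof}

\begin{cor} \label{cr:extrema}
A critical point of Euclidean type is a local maximum if and only if $\epsilon_s=-1$ for
all $s$, and a local minimum if and only if $\epsilon_s=1$ for all $s$.
\end{cor}

\begin{proof}
The conditions are sufficient by (\ref{eq:volume}) and Lemma \ref{lm:gram}. They are
necessary because $V(\eta)-V(\theta)$ has the sign of $\epsilon_{s_0}$ at the points given
by Lemma \ref{lm:one}.
\end{proof}

If all $\epsilon_s$ are $-1$, then $\Sigma$ is made of triangles only. It is a non-empty
union of vertex links, and $v\geq5$ by Lemma \ref{lm:necessary}. If all $\epsilon_s$ are
$1$, the simplices are all unflipped or all doubly flipped. Indeed $\Sigma$ meets every
face of a doubly flipped simplex, which therefore cannot be adjacent to an unflipped one.

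\subsection{The other critical points}

\begin{lemma}
At a critical point $\theta$ of spherical or hyperbolic type, the Hessian of $V$ on $AS(T)$
takes both signs.
\end{lemma}

\begin{proof}
The tangent space of $AS(T)$ has codimension $E$ in $\R^{6N}$. It is enough to show that
the direct sum of the Hessians of the simplices has more than $E$ eigenvalues of each
sign. By Lemma \ref{lm:hessian} this holds unless $E=2N$, $\theta$ is of hyperbolic type,
and all the $\epsilon_s$ are equal.

Suppose that we are in this case. Every edge has degree $3$, so regular spherical
simplices with angles $2\pi/3$ define a spherical metric on $M$. The universal cover of
$(M,T)$ is then the boundary of the 4-simplex. The lift of $\Sigma$ divides its five
vertices into two classes, and crosses the edges joining one class to the other. If one
class is empty, $\theta$ defines a hyperbolic metric on $S^3$, which is absurd. If the
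classes have sizes $1,4$ or $2,3$, both values of $\epsilon_s$ occur, a contradiction.
\end{proof}

This proves point (3) of Theorem \ref{tm:main}.

\section{Refinements}

\subsection{Subdividing one simplex}

\begin{defi}
A {\it refinement} of $\alpha\in AS(s)$ is a linear subdivision of $s$, with an angle
system on each simplex, such that the total angle at an edge $e'$ is $\alpha_e$ if $e'$
lies in an edge $e$ of $s$, $\pi$ if $e'$ lies in a face but not in an edge, and $2\pi$
otherwise. A refinement of a triangulation by angled simplices is a subdivision which
refines each of them.
\end{defi}

A linear subdivision of a Euclidean simplex is a refinement, and a refinement of a
refinement is a refinement. The following lemma says that an angle system of any type can
be imitated by Euclidean simplices.

\begin{lemma} \label{lm:cone}
Let $\alpha\in AS(s)$, and let $\Delta$ be the face opposite to the vertex $1$. Then
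$\alpha$ has a refinement which is the cone from $1$ over a triangulation of $\Delta$, and
whose simplices are all Euclidean.
\end{lemma}

\begin{proof}
Take a trihedral cone in $\R^3$ with apex $0$ and dihedral angles
$\alpha_{12},\alpha_{13},\alpha_{14}$. Identify $\Delta$ affinely with a plane section of
it. For a side of a triangle $t\subset\Delta$, we denote by $\nu$ the outward unit normal
of the corresponding face of the cone over $t$. If $n$ is a unit vector with
$\langle n,\cdot\rangle>0$ on $t$, the plane $\langle n,\cdot\rangle=1$ cuts a Euclidean
simplex off that cone. Its angles at the edges through $0$ do not depend on $n$. Its angle
$\beta$ at a side of $t$ is given by $\cos\beta=-\langle n,\nu\rangle$.

{\it A field of normals.} We first choose a continuous map $n:\Delta\to S^2$ such that
$\langle n(x),x\rangle>0$ everywhere, and $\langle n(x),\nu\rangle=-\cos\alpha_{jk}$ on
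the side $jk$ of $\Delta$. At a corner $x$, these conditions prescribe the Gram matrix of
$n(x)$ and of the two normals there. It is the Gram matrix of a vertex link of $\alpha$,
so it is positive definite. There are thus two solutions, on opposite sides of $x^\perp$,
and we take the one with $\langle n(x),x\rangle>0$. Along a side the admissible vectors
form an open half-circle, and in the interior an open hemisphere. These are bundles with
contractible fibers, so $n$ extends to the sides and then to $\Delta$.

{\it Cells.} Cut $\Delta$ into $k^2$ {\it cells} $x+r\Delta_0$, where $r=1/k$, $x$ is the
barycenter of the cell, and $\Delta_0$ is one of two fixed opposite triangles. In a cell
$a_1a_2a_3$, put
$$ y=(a_2+a_3)/2~,\qquad z=(2a_1+y)/3~,\qquad z'=(a_1+2y)/3~. $$
Cut the cell into the four {\it pieces} $a_1a_2z$, $ya_2z$, $a_1a_3z'$, $ya_3z'$. Four of
their twelve sides lie on the boundary of the cell. We pair the other eight as follows:
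the two copies of $a_2z$; the two copies of $a_3z'$; $a_1z$ with $a_1z'$; and $zy$ with
$z'y$. Paired sides have opposite normals.

Give the pieces unit vectors $n_1,\dots,n_4$. Let $\Phi_{x,r}(n_1,\dots,n_4)\in\R^8$
consist of the four numbers $\langle n_j,\nu\rangle$ for the boundary sides, and of the
four sums $\langle n_j,\nu\rangle+\langle n_{j'},\nu'\rangle$ for the pairs. Such a sum
vanishes exactly when the two angles add up to $\pi$. The normals, hence $\Phi_{x,r}$,
extend smoothly to $r=0$. There a side with direction vector $d$, measured in $\Delta_0$,
has normal $d\times x/|d\times x|$, for a suitable common orientation of the pieces.

We claim that the differential of $\Phi_{x,0}:(S^2)^4\to\R^8$ at $(n(x),\dots,n(x))$ is
invertible. A linear relation between its eight components gives a coefficient $\mu$ to
each side, with equal coefficients on paired sides, such that $\sum\mu\nu$ over the sides
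of any piece is parallel to $n(x)$. This sum is orthogonal to $x$ and $n(x)$ is not, so the
sum is zero. The three vectors $d$ of a piece have sum zero, so $\mu=c|d\times x|$ with a
constant $c$ for each piece. The side $a_2z$ shows that the first two pieces have the same
constant $c$, and $a_3z'$ that the last two have the same constant $c'$. The other two
pairs give $c=2c'$ and $2c=c'$. Hence $c=c'=0$, which proves the claim.

In each cell we now require the four sums to vanish. On a boundary side we require the
value $\langle n(m),\nu\rangle$, where $m$ is the midpoint of the side of the cell
containing it. As $k\to\infty$, the distance from this target to
$\Phi_{x,0}(n(x),\dots,n(x))$ tends to $0$ uniformly. By the implicit function theorem and
the compactness of $\Delta$, for large $k$ there is a solution in every cell, with the
$n_j$ as close to $n(x)$ as we wish. In particular each piece defines a Euclidean simplex.

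{\it Gluing.} Move the last two pieces of each cell by the affine maps which send $z'$ to
$z$ and fix their other vertices, keeping their Euclidean simplices. Paired sides now
coincide. The angles add up to $\pi$ along paired sides and along common sides of two
cells, and they equal $\alpha_{jk}$ along the side $jk$ of $\Delta$. The total angle along
a ray through $0$ is that of the trihedral cone: the only change is at $z$, where it is
$\pi+\pi$. The cone over any triangulation of $\Delta$ subdividing all the pieces is the
required refinement.
\end{proof}

\subsection{Subdividing a triangulation}

\begin{cor} \label{cr:refine}
Any triangulation of a compact 3-manifold by angled simplices has a refinement whose
simplices are all Euclidean.
\end{cor}

\begin{proof}
Apply Lemma \ref{lm:cone} to each simplex. The subdivisions need not agree on the faces,
so take a linear subdivision of the whole triangulation which subdivides them all. Each
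new simplex inherits the Euclidean metric of the simplex containing it.
\end{proof}

\begin{cor}
Any angle structure on a triangulation of $M$ has a refinement which is a local maximum
of $V$.
\end{cor}

\begin{proof}
By Corollary \ref{cr:refine} we may assume that all simplices are Euclidean. Let $K$ be
the 2-skeleton, and divide each simplex into four by coning from an interior point. Let
$(s,\alpha)$ be one of the new simplices, with the cone point as vertex $1$, and apply
Lemma \ref{lm:cone} to $R_1\alpha$. After subdividing further, we may assume that the
triangulations of all the bases come from one triangulation of $K$.

Now flip every small simplex at the cone point. The angles at the edges through this point
do not change. An interior edge of the base of $s$ carries two angles with sum $\pi$, and
their supplements also have sum $\pi$. A boundary edge of the base carries a single angle,
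which changes from $\pi-\alpha_{jk}$ to $\alpha_{jk}$. So we get a refinement of $\alpha$.

In the resulting angle structure $\ell=\pi$ on the edges through the cone points and
$\ell=0$ on the others. It is thus a critical point, and a local maximum by Corollary
\ref{cr:extrema}.
\end{proof}

This proves point (4) of Theorem \ref{tm:main}.

\section{Prescribing the normal surface}

\subsection{A model for the collar} \label{ssc:collar}

Let $O\subset\R^3$ be a regular octahedron centered at $0$. In the boundary of the
polytope $O\times[-1,1]\subset\R^4$, let $C=\partial O\times[-1,1]$. Let $U$ be the union
of $C$ and of the two flat {\it shells} $(O\setminus\mathrm{int}\,\frac12O)\times\{\pm1\}$.
Let $\Gamma$ be trivial, or generated by $(x,t)\mapsto(-x,t)$, or generated by
$(x,t)\mapsto(-x,-t)$. Then $U/\Gamma$ is a regular neighborhood of a sphere, of a
two-sided projective plane, or of a one-sided projective plane respectively.

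Consider a $\Gamma$-invariant linear triangulation of $C$ with all vertices in the levels
$t=\pm1$. One exists: no prism of $C$ has two vertices in the same orbit, so we can order
the orbits of vertices and take the pulling triangulation. An edge spans a plane
$\Pi\subset\R^4$ not contained in $\R^3\times\{0\}$. Hence
$\R^4/\Pi=\R^3/(\Pi\cap\R^3)$ is a Euclidean plane. Each simplex containing the edge
projects to a sector of this plane, and we define the angle of the wedge as the angle of
the sector.

The sectors tile the plane, if we include the image of the shell when the edge is in
$\partial C$. For a polyhedron in a level $t=\pm1$, our definition gives the usual
dihedral angle. So the total angle in $U$ is $2\pi$ at every edge of $C$. Replacing a
vertex of a simplex by its opposite in $\R^4$ keeps the sectors at the edges through that
vertex, and replaces the others by supplementary sectors. This is a flip. Therefore the
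simplices of $C$ are singly or doubly flipped Euclidean, with $\ell=\pi$ exactly on the
edges joining the two levels. The angles are $\Gamma$-invariant.

\subsection{Filling the complement}

We need a relative version of the existence theorem of Kitaev and Luo.

\begin{lemma} \label{lm:relative}
Let $K$ be a simplicial triangulation of a compact 3-manifold. Let $\kappa$ be a function
on its edges, equal to $2\pi$ on the interior edges. Suppose that for each vertex $x$ the
simplices $s$ containing $x$ have Euclidean metrics $g_{s,x}$, with total angle $\kappa(e)$
at each edge $e$ through $x$. Then $K$ has a subdivision by angled simplices, with total
angle $\kappa(e)$ along each edge $e$ of $K$, $\pi$ at the other boundary edges, and $2\pi$
at the other interior edges.
\end{lemma}

\begin{proof}
Let $e=xy$ be an edge of $s$. The space of Euclidean metrics on $s$ is the product of
$(0,\pi)$, which records the angle at $e$, with a connected space. So we can join
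$g_{s,x}$ to $g_{s,y}$ by a path, parameterized by $e$, along which this angle is an affine
function. By convexity these paths extend to a continuous field of inner products on $s$.
The total angle at every point of $e$ is then $\kappa(e)$.

Take the $k$-th edgewise subdivision of $K$ \cite{eg}. Up to homothety, its simplices
inside $s$ belong to a finite list independent of $k$, and its edges have bounded degree.
Give each small simplex its angles for the inner product at its barycenter. These angle
systems stay in a compact subset of $AS(s)$. By uniform continuity, the total angles
converge uniformly to the required values as $k\to\infty$. Multiply all the angles at each
edge by the factor which makes their sum exact. For large $k$ the results are still angle
systems, since $AS(s)$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(2)]
In view of Lemma \ref{lm:necessary}, it remains to realize a given union $\Sigma$ of spheres
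and projective planes. Identify disjoint regular neighborhoods of its components with
models $U/\Gamma$, so that $\Sigma$ is the level $t=0$. Let $X$ be the closure of the
complement of the collars $C/\Gamma$. Choose a simplicial triangulation $K$ of $X$ such that
every simplex meeting $\partial X$ is a linear simplex of a shell, and $\partial K$
subdivides the boundaries of the triangulated collars.

At a boundary vertex of $K$ we use the metric of the shell. The link of an interior vertex
is the boundary of a convex polytope, by Steinitz's theorem, and we use the metrics
obtained by coning from an interior point of that polytope. Lemma \ref{lm:relative} and
Corollary \ref{cr:refine} now give a subdivision of $K$ by Euclidean simplices. It has total
angle $2\pi$ at the interior edges, and the angles of the shells along $\partial X$.

Each simplex of $C$ is the join of a face in the level $t=1$ and a face in the level
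$t=-1$. Subdivide it as the join of the new subdivisions of these faces, and assign angles
as in \S\ref{ssc:collar}. We obtain an angle structure $\theta$ on $M$ with $\ell=\pi$ on
the edges crossing $\Sigma$ and $\ell=0$ on the others. It is a critical point of Euclidean
type, and $\Sigma(\theta)=\Sigma$.
\end{proof}

\section{Triangulations with one vertex}

The previous constructions create many vertices. To prove point (1) we stack nearly flat
tetrahedra on the page of an open book instead. Layered triangulations are studied in
\cite{jr}, and for open books of genus one in \cite{nw}. Perturbing the flat angles of a
layered triangulation, with the bending of the layers as parameters, is an idea used by
Gu\'eritaud \cite{gueritaud} for ideal tetrahedra. Here the tetrahedra must be Euclidean,
and the monodromy is arbitrary.

\subsection{Open books}

The manifold $M$ has an open book decomposition, by \cite{alexander} if it is orientable
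and by \cite{be} otherwise (see also \cite{ozbagci}). That is, there are a compact connected
surface $F$ and a homeomorphism $\psi$ of $F$ fixing $\partial F$ pointwise, such that $M$
is obtained from $F\times[0,1]$ by collapsing $\partial F\times[0,1]$ to $\partial F$ and
gluing the two ends by $\psi$. After plumbing Hopf bands we may assume that $\partial F$ is
connected and $\chi(F)\leq-1$. All homeomorphisms and isotopies of $F$ will fix $\partial F$
pointwise.

We consider triangulations of $F$, up to isotopy, with a single fixed vertex on
$\partial F$. They have one boundary edge $B$, and $1-2\chi(F)\geq3$ triangles. Any two are
related by diagonal exchanges \cite{hatcher}. We fix one, $\tau_0$, in which no triangle has
two sides identified. For instance, present $F$ as a polygon with boundary word
$Ba_1b_1a_1^{-1}b_1^{-1}\cdots$ or $Ba_1a_1a_2a_2\cdots$, and draw all the diagonals from the
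corner between the second and third sides.

\subsection{States and moves}

\begin{defi}
A {\it state} $(\tau,b)$ is a triangulation $\tau$ of $F$ with a real {\it weight} $b(e)$ on
each interior edge. Let $e$ be an edge between distinct triangles $t_1,t_2$, with
$b(e)>0$. Exchanging $e$ creates an edge $e'$ and triangles $t'_1,t'_2$. Let $e_{ij}$ be the
side of the quadrilateral which belongs to $t_i$ and to $t'_j$. A {\it move} at $e$ is given
by two open segments $p_1p_2$ and $q_1q_2$ of the Euclidean plane which cross transversally,
with $|p_1-p_2|=b(e)$. It exchanges $e$, gives $e'$ the weight $-|q_1-q_2|$, and adds
$|p_i-q_j|$ to the weight of $e_{ij}$ whenever $e_{ij}\neq B$.
\end{defi}

An edge which occurs twice among the $e_{ij}$ receives both contributions.

The definition is the planar limit of the following construction. Let $p_1p_2$ and $q_1q_2$
be short arcs of the unit sphere which cross transversally. Then $-p_1,-p_2,q_1,q_2$ satisfy
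a linear relation with positive coefficients, and any three of them are independent. So
they are the outward normals of a Euclidean tetrahedron with faces $t_1,t_2,t'_1,t'_2$. In
terms of the spherical distance $d$, its angles are
\begin{equation} \label{eq:angles}
\pi-d(p_1,p_2)\mbox{ at }e~,\qquad \pi-d(q_1,q_2)\mbox{ at }e'~,\qquad
d(p_i,q_j)\mbox{ at }e_{ij}~.
\end{equation}

Orient $B$. The triangle $t_B$ containing $B$ has two other sides, which are distinct edges
because $F$ has more than one triangle. The side meeting $B$ at its terminal point is the
{\it front} edge, the other is the {\it back} edge. We call a state {\it good} if in every
triangle at most one of the three sides has weight $\leq0$ (the side $B$ counts as
positive).

\begin{lemma} \label{lm:good}
Let $\varphi$ be a homeomorphism of $F$. From any good state, a sequence of moves leads to
a state on $\varphi(\tau_0)$ whose front edge has positive weight.
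\end{lemma}

\begin{proof}
Call a move {\it large} if $q_1,q_2$ are so far away that all the interior edges $e_{ij}$
become positive. A large move is possible at any positive edge between two distinct
triangles, and it preserves goodness.

Suppose that three distinct triangles form a pentagon, possibly with identified sides, and
that one of its two diagonals is positive. Starting with this diagonal, we can go around
the cycle of the five triangulations of the pentagon by large moves. Indeed each later edge
to be exchanged is a side of the previous quadrilateral. Four of these moves have the same
effect on the triangulation as the exchange of the other diagonal. Five restore the
triangulation and make all the sides of the pentagon positive.

Now let $e$ be an edge between distinct triangles, with $b(e)\leq0$. Some side $g$ of its
quadrilateral is adjacent to a third triangle, and $b(g)>0$ by goodness. The pentagon with
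diagonals $e,g$ lets us perform the exchange of $e$ in four moves. So every exchange can be
performed, and we reach a good state on $\varphi(\tau_0)$.

If the front edge is not positive, the back edge $f$ is. Let $t\neq t_B$ be the other
triangle at $f$. Its two other sides are not glued to each other, and at most one of them is
the front edge. So one of them is adjacent to a third triangle. We get a pentagon with $f$
as a diagonal and the front edge as a side, and five moves finish the proof.
\end{proof}

\subsection{Turning around the vertex}

We now show how to reset all the weights. Let $(\tau,b)$ have front edge $e$ and back edge
$f$. Remove $t_B$ and glue $e$ to $f$, matching their ends on $B$. This gives a triangulation
$\hat\tau$ of a closed surface. It has one vertex: the corners of $\tau$ form one chain, and
after removal of the three corners of $t_B$ the others close up into one cycle. Let $\hat b$
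be $b(e)+b(f)$ on the merged edge and $b$ on the other edges. The state is determined by
$\tau$, $\hat b$ and $c=b(e)$, and we write it $[\tau,\hat b,c]$.

Let $t\neq t_B$ be the other triangle at $e$. Its corner at the end of $e$ on $B$ is the
{\it active corner}. Let $h$ be the other side of $t$ at this corner, and $g$ the opposite
side. Exchanging $e$ creates triangles with sides $(B,h,e')$ and $(f,g,e')$, so $h$ is the
new front edge and $e'$ the new back edge. If we identify $(f,g,e')$ with $t=(e,g,h)$, the
triangulation $\hat\tau$ is unchanged, and the active corner has advanced across $h$ to the
next corner around the vertex.

We call such a move a {\it step}. A {\it turn} is a sequence of steps in which each corner of
$\hat\tau$ is active once. During a turn both ends of every edge of $\hat\tau$ are crossed, so
every interior edge of $\tau$ gets exchanged. After a turn the active corner is back in its
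place. Hence a turn takes $\tau_0$ to $\rho(\tau_0)$, for a homeomorphism $\rho$ which induces
our identification of the closed triangulations. It takes $\varphi(\tau_0)$ to
$\varphi\rho(\tau_0)$. We use these homeomorphisms to view every $\hat b$ as a function on the
edges of $\hat\tau_0$.

In a step, let $p_1,p_2,q_1,q_2$ correspond to $t_B$, $t$, $(B,h,e')$, $(f,g,e')$, and write
$$ |p_1-p_2|=\delta~,\quad |q_1-q_2|=\delta'~,\quad |p_1-q_2|=\delta-m~,\quad
|p_2-q_2|=a~,\quad |p_2-q_1|=\delta'-m'~. $$
Here $\delta=c$, and the last three distances are added to $f,g,h$. So the step adds
$(-m,a,-m')$ to the values of $\hat b$ on the sides $(e,g,h)$ of $t$. The new value of $c$ is
$\delta'$ plus the new value of $\hat b(h)$. Both statements remain true if some of $f,g,h$
are the same edge.

\begin{lemma} \label{lm:turn}
\begin{enumerate}
\item For any $\hat b,\hat b'$ there is $K>0$ such that, for all $c,c'\geq K$ and all
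$\varphi$, a turn leads from $[\varphi(\tau_0),\hat b,c]$ to
$[\varphi\rho(\tau_0),\hat b',c']$.
\item For any state $[\varphi(\tau_0),\hat b,c]$ with $c>0$ there is $\hat b'$ such that, for
all large $c'$, a turn leads from it to $[\varphi\rho(\tau_0),\hat b',c']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<m=m'<a$. Put $p_2=(0,0)$ and $q_2=(a,0)$, and take $p_1,q_1$ in the upper half-plane
at the prescribed distances from them. As $\delta,\delta'\to\infty$, the angles
$\angle p_1p_2q_2$ and $\angle q_1q_2p_2$ tend to $\arccos(m/a)\in(0,\pi/2)$. So the segments
cross, and the step exists, for all sufficiently large $\delta$ and $\delta'$.

(1) Choose numbers $x_{t,i}$ on the sides $i$ of the triangles $t$ of $\hat\tau_0$, such that
the two numbers on each edge add up to the value of $\hat b'-\hat b$. Let $m>\max|x_{t,i}|$.
When the corner of $t$ opposite to $i$ is active, use $m'=m$ and $a=2m+x_{t,i}$. The three
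corners of $t$ add $(2m+x_{t,i})-m-m=x_{t,i}$ to the side $i$, so the turn changes $\hat b$
to $\hat b'$. The intermediate values of $\hat b$ do not depend on the numbers
$\delta,\delta'$. Each $\delta'$ therefore differs from the next value of $c$ by a fixed
constant. So all the steps exist as soon as $c$, $c'$ and the intermediate values of $c$,
which we choose freely, are large enough.

(2) In the first step take $p_1p_2q_2$ equilateral with side $c$, so that $m=0$ and $a=c$,
and take $m'=3c/4$. The angle $\angle q_1q_2p_2$ tends to $\arccos(3/4)<\pi/3$, so the segments
cross for all large $\delta'$. Complete the turn as in (1), using $m=m'=1$ and $a=2$.
\end{proof}

\begin{prop} \label{pr:cycle}
There is a state $(\tau_0,b_0)$ such that, for every homeomorphism $\varphi$ of $F$, a sequence
of moves leads from $(\tau_0,b_0)$ to its image under $\varphi$, and exchanges every interior
edge of $\tau_0$ at some time.
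\end{prop}

\begin{proof}
Let $\hat b_0$ be the constant function $1$, and let $c_0$ be the constant $K$ of Lemma
\ref{lm:turn}(1) for $\hat b=\hat b'=\hat b_0$. The state $(\tau_0,b_0)=[\tau_0,\hat b_0,c_0]$
is good, since only its back edge can fail to be positive. Lemma \ref{lm:good} takes it to a
state on $\varphi\rho^{-3}(\tau_0)$ with $c>0$. We then make three turns. The first, given by
Lemma \ref{lm:turn}(2), produces a fixed $\hat b$ and an arbitrarily large $c$. The second
produces $\hat b_0$ and some $c\geq c_0$. The third produces $[\varphi(\tau_0),\hat b_0,c_0]$.
\end{proof}

We call such a sequence a {\it $\varphi$-cycle}.

\subsection{From the plane to the sphere}

Moves can be defined in the same way with short arcs on the sphere of radius $1/\lambda$. We
call them $\lambda$-moves; the planar moves correspond to $\lambda=0$.

\begin{lemma} \label{lm:deform}
Every $\varphi$-cycle extends to a continuous family, for $\lambda$ in some interval
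$[0,\lambda_0]$, of sequences of $\lambda$-moves with the same exchanges and the same initial
and final states.
\end{lemma}

\begin{proof}
Describe each move by five parameters: the crossing angle, and the distances from the crossing
point to the four endpoints. The six distances between the endpoints are smooth functions of
these parameters and of $\lambda$. For $\lambda=0$, any five of the six are local coordinates,
because they are the sides of two non-degenerate triangles with a common side.

There is one equation for each interior edge occurring in the sequence, where every exchange
is considered to create a new edge. It says that the first weight of the edge, plus the
distances it receives, equals its last weight. The first weight is given by the initial state
or is $-d(q_1,q_2)$. The last is given by the final state or is $d(p_1,p_2)$.

Consider a linear relation between the differentials of these equations at $\lambda=0$, with
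coefficients $\mu(e)$, and put $\mu(B)=0$. For each move it gives a relation between the
differentials of the six distances, with coefficients $-\mu(e)$, $-\mu(e')$ and the
$\mu(e_{ij})$. If one of these six numbers is zero, they all are. Every triangle in the
sequence is created or removed by some move, since all interior edges of $\tau_0$ get exchanged.
So if $\mu$ vanishes on one side of a triangle, it vanishes on the three sides. Each
triangulation in the sequence is connected and contains $B$, hence $\mu=0$. The implicit
function theorem now applies.
\end{proof}

\subsection{Closing up}

\begin{proof}[Proof of Theorem \ref{tm:main}(1)]
Apply Lemma \ref{lm:deform} to an identity cycle and to a $\psi$-cycle, with a common
$\lambda_0$. For $\lambda>0$, rescale to the unit sphere, and attach to each move the Euclidean
tetrahedron with angles (\ref{eq:angles}). Let $\beta_1(\lambda)$ and $\beta_2(\lambda)$ be the
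sums of the angles at $B$ in the two cycles. They are continuous and tend to $0$ with $\lambda$.
They are positive, because $t_B$ is removed in each cycle. Choose an integer $j$ with
$j\beta_1(\lambda_0)>2\pi$, and then $\lambda\in(0,\lambda_0)$ with
$$ j\beta_1(\lambda)+\beta_2(\lambda)=2\pi~. $$

Perform the identity cycle $j$ times and then the $\psi$-cycle. Stack the tetrahedra in this
order, and glue the last triangulation $\psi(\tau_0)$ to the first by $\psi$. The result is a
triangulation $T$ of $M$. To see this, choose continuous functions $u_k\geq0$ on $F$, with $u_k$
positive exactly on the open quadrilateral of the $k$-th move. The $k$-th tetrahedron is the
region over that quadrilateral between the graphs of $u_1+\dots+u_{k-1}$ and $u_1+\dots+u_k$.
All interior edges of $\tau_0$ get exchanged, so $\sum u_k$ is positive exactly on the interior
of $F$. The stack is therefore $F\times[0,1]$ with $\partial F\times[0,1]$ collapsed. The only
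vertex of $T$ is the vertex of $F$.

The total angle at $B$ is $2\pi$ by the choice of $\lambda$. Any other edge of $T$ is created by
one move, where its angle is $\pi-\delta'$. It is then a side of some moves, with angles
$\alpha_1,\dots,\alpha_r$, and is finally exchanged, with angle $\pi-\delta$. The weights agree
where the cycles meet and across the gluing by $\psi$, so $-\delta'+\sum\alpha_i=\delta$. The
total angle is thus $2\pi$.

We have found an angle structure whose simplices are all Euclidean. It is a critical point,
since $\ell=0$ on all wedges. Coning a Euclidean simplex from an interior point adds one vertex
and preserves these properties, so every $v\geq1$ is obtained.
\end{proof}

\section{Further questions}

Theorem \ref{tm:main} leaves two points open. The first is the least number of vertices in
point (2). The bound given there is optimal when $\Sigma$ is empty, by point (1), but the
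construction of section 5 uses many more vertices.

\begin{q}
Can every disjoint union $\Sigma$ of spheres and projective planes in $M$ be realized on a
triangulation with $2\chi(\Sigma)+1$ vertices?
\end{q}

The second concerns global maxima. The volume extends continuously to the closure of $AS(T)$
\cite[Theorem 1.1]{luo}. By point (3), its maximum is attained only on the boundary, except
possibly when $T$ has a set of vertices containing exactly one corner of each simplex.

\begin{q}
Can one of the local maxima described here be a global maximum of $V$?
\end{q}

\end{document}
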